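\documentclass[submission, Phys]{SciPost}
\usepackage{amsmath,amssymb,braket}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}
\begin{center}{\Large\textbf{
Exact late-time entanglement of a double domain wall\\ in the interacting spin-1/2 XXZ model}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
We study the entanglement produced by the melting of a block of $2\ell+1$ up spins in the XXZ chain with $\Delta=\cos\gamma$ and rational $\gamma/\pi$. For $\Delta\neq0$, Scopa, Calabrese and Dubail conjectured that the half-system entropy saturates at $\frac13\log\ell+c(\gamma)$. Starting from the Bethe states of the infinite chain, and with no hydrodynamic or field-theoretical assumption, we show that in a narrow window of velocities inside the lightcone the late-time state reduces to two independent free Fermi seas. This determines the entropy of the corresponding interval, including the additive constant. It also shows that the half-system entropy is at least $\frac13\log\ell-O(\log\log\ell)$, which is the lower bound in the conjecture with the sharp coefficient. The matching upper bound remains open.}

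\tableofcontents

\section{Introduction}
A wall between two oppositely polarized domains of a gapless XXZ chain melts ballistically. At $\Delta=0$ the process is understood down to its entanglement entropy \cite{Antal,Dubail}. At $\Delta=\cos(\pi Q/P)$ the profiles follow from Generalized Hydrodynamics (GHD) \cite{Bertini,CDY,Collura18}, and a scaling argument for an emergent Luttinger liquid predicts an entropy $\frac16\log t$ \cite{Collura20}; see also Ref.~\cite{ScopaKarevski}. Microscopic results for the interacting chain include the return amplitude \cite{Stephan17}, integral formulae for the time evolution \cite{Stephan22,STW} and, very recently, the statistics of the fastest particles \cite{Krajnik}. To our knowledge, none of them reaches the entanglement entropy.

Scopa, Calabrese and Dubail \cite{SCD} solved the GHD equations for two walls at $x=\pm\ell$. In the free case they also computed the entanglement, whose saturation value agrees with the lattice result of Ref.~\cite{Eisler}. In the interacting case they conjectured, with numerical support, that
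\be\label{conj}
S_1(x,t)\simeq\tfrac13\log\ell+c(\gamma),\qquad t\gg|x|,\ell,
\ee
and left a derivation, for instance by quantum GHD \cite{Ruggiero}, as an open problem.

In this work we treat the interacting problem directly on the lattice. At late times the block has decayed into bound states, or strings, that are sorted in space by velocity. We show that the wavefunctions of two string species are confined, to good accuracy, to a band of Fourier modes whose width is the length of the block. We then compute the mean density of these species and find that it equals the capacity of the band. The Pauli principle forces each of them to form a Fermi sea. The result is an exact formula for the entropy of an interval, Eq.~\eqref{main}, and the lower bound \eqref{lower} for the half-system.

Our estimates come from transfer matrices of higher and complex spin acting on the initial state. Their use to extract root densities is due to Refs.~\cite{Ilievski,DeLuca}, which build on Ref.~\cite{Prosen}. The special role of the last two strings was found within GHD in Refs.~\cite{Collura18,Collura20}.

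{\it Outline}. Sec.~\ref{sec:setup} defines the quench and states the results. Sec.~\ref{sec:BA} describes the late-time state by Bethe Ansatz. In Sec.~\ref{sec:stat} we obtain the mean densities of the emitted strings and bound their fluctuations. Sec.~\ref{sec:ent} contains the calculation of the entanglement, and Sec.~\ref{sec:concl} our conclusions. Two technical points are deferred to Appendix~\ref{app}.

\section{Setup of the problem}\label{sec:setup}
We consider the infinite chain
\be
\hat H=-\frac14\sum_{x\in\mathbb Z}\left(\hat\sigma^{\rm x}_x\hat\sigma^{\rm x}_{x+1}+\hat\sigma^{\rm y}_x\hat\sigma^{\rm y}_{x+1}+\Delta(\hat\sigma^{\rm z}_x\hat\sigma^{\rm z}_{x+1}-1)\right),\qquad \Delta=\cos\gamma,\quad\gamma=\frac{\pi Q}{P},
\ee
with coprime integers $1\le Q<P$. The initial state $\Psi$ has up spins on the $N=2\ell+1$ sites of $\Lambda=\{-\ell,\dots,\ell\}$ and down spins elsewhere. We write $S_1(x,t)$ for the von Neumann entropy of $[x,\infty)$ at time $t$, and $S(v_1,v_2)$ for the limit $t\to\infty$, at fixed $N$, of the entropy of $[v_1t,v_2t]$. Velocities are parametrized as
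\be\label{vk}
v=\zeta_0\sin k,\qquad \zeta_0=\frac{\sin\gamma}{\sin(\pi/P)},\qquad |k|<\frac\pi P,
\ee
and we assume $|v_1|,|v_2|\le v_*$ for some fixed $v_*<\sin\gamma$.

Let $S_{\rm F}(\vartheta)$ be the entropy of a unit interval in a free Fermi sea with kernel $\sin[\vartheta(k-k')/2]/[\pi(k-k')]$. For large $\vartheta$ it is known that \cite{JK,CMV,SI}
\be\label{SF}
S_{\rm F}(\vartheta)=\tfrac13\log\vartheta+\Upsilon_1+o(1),\qquad\Upsilon_1\simeq0.4950 .
\ee
Set $\eta=k(v_2)-k(v_1)>0$. Our main result is that, as $N\to\infty$,
\be\label{main0}
S(v_1,v_2)=2S_{\rm F}(N\eta)+o(1)\qquad\text{uniformly for }\ \eta\le(\log N)^{-64}.
\ee
The exponent $64$ is not optimized. The range contains $\eta=N^{-a}$ for every $a>0$. When $N\eta\to\infty$, Eq.~\eqref{main0} reads
\be\label{main}
\boxed{\,S(v_1,v_2)=\frac23\log\left[N\left(\arcsin\frac{v_2}{\zeta_0}-\arcsin\frac{v_1}{\zeta_0}\right)\right]+2\Upsilon_1+o(1).\,}
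\ee
Each end of the interval thus carries the $\frac13\log\ell$ of Eq.~\eqref{conj}, and the interaction enters only through $\zeta_0$. For the half-system we deduce that, for any fixed $x$, any $|v|\le v_*$ and large $\ell$,
\be\label{lower}
\boxed{\,\liminf_{t\to\infty}S_1(x+vt,t)\ge\tfrac13\log\ell-22\log\log\ell .\,}
\ee

Below, $L=\log N$. The positive constants $C,c$ depend only on $\gamma$ and $v_*$, and may change from line to line.

\section{Bethe Ansatz description of the late-time state}\label{sec:BA}
\subsection{Strings on the infinite chain}
Let $q=e^{i\gamma}$. The Bethe function of $M$ up spins at $x_1<\dots<x_M$ is
\be
B_\xi(\mathbf x)=\sum_{\pi\in S_M}\prod_{i<j}f(\xi_{\pi i},\xi_{\pi j})\prod_iz(\xi_{\pi i})^{x_i},\quad
z(\xi)=\frac{1-q\xi}{q-\xi},\quad f(\xi,\xi')=\frac{q\xi-\xi'/q}{\xi-\xi'}.
\ee
A string $s$ of length $l$, parity $\pm$ and real rapidity $u$ is described by its {\it points} $y_m=\pm e^uq^{l-2m}$, $m=0,\dots,l$. Each {\it bond} $(y_m,y_{m+1})$ carries one root, $y_m/q=y_{m+1}q$. Only one permutation survives, and
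\be\label{bound}
B_s(\mathbf x)\propto e^{ipx_l}\prod_{m=1}^{l-1}\left(q^m\frac{1-y_m}{1-y_0}\right)^{x_{m+1}-x_m},\qquad e^{ip}=q^{-l}\frac{1-y_0}{1-y_l}.
\ee
We call $|1-y|$ the {\it height} of $y$. The ends $y_0$ and $y_l=\bar y_0$ have the same height, and the string is bound when all interior points are strictly lower. Only $l<P$ occurs, since $l>P$ is unbound and $l=P$ has a fixed momentum. The allowed lengths and parities define the species $a$. We denote by $\N(s)$ a real-analytic factor that normalizes \eqref{bound} with respect to $\dd p$.

For $y_0=e^{u+i\alpha}$ the energy is $-\sin\gamma\,\dd p/\dd u$, and the velocity is
\be
v=\frac{\sin\gamma\,\sinh u}{\cosh u-\cos\alpha}.
\ee
Each species takes any value $|v|<\sin\gamma$ exactly once, with $\dd v/\dd u>0$.

Define $\Q(y)=\prod_j(\xi_j-y)$, and let $\Q_{s'}$ be the factor due to the string $s'$. The product of $f$ over the roots of two strings telescopes:
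\be\label{F}
F(s,s')=q^{-ll'}\frac{\Q_{s'}(y_0q)}{\Q_{s'}(y_lq)},\qquad F(s',s)=q^{ll'}\frac{\Q_{s'}(y_l/q)}{\Q_{s'}(y_0/q)},
\ee
where $y_m$ are the points of $s$. For real rapidities the two are complex conjugates.

Our starting point is the Plancherel formula of Babbitt and Gutkin \cite{BG,Gutkin}, which states that the strings are complete on the infinite chain.\footnote{All our results rely on this formula. As remarked in Ref.~\cite{Borodin}, Refs.~\cite{BG,Gutkin} do not contain its full proof. Detailed proofs are given in Ref.~\cite{BT} for $\Delta=1$ and in Ref.~\cite{BCPS} for a contour-integral version.} Precisely, for each $M$ the map
\be\label{Planch}
\phi\ \longmapsto\ \frac{\sum_{\mathbf x}\phi(\mathbf x)B_\xi(\mathbf x)}{\prod_i\N(s_i)\prod_{i<j}F(s_j,s_i)}
\ee
is unitary from the $M$-magnon sector onto the functions of bound strings $s_1,s_2,\dots$, of total length $M$ and ordered by increasing velocity, that are square integrable for $\prod_i\dd p_i$.

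Let $\Phi$ be the image of $\Psi$. Its numerator $\psi=B_\xi(\Lambda)$ is real by reflection symmetry, so $\Phi$ is the amplitude of the outgoing states. As $t\to\infty$ the strings found in $[v_1t,v_2t]$ are those with velocity in the window $W=[v_1,v_2]$. Hence $S(v_1,v_2)$ is the entanglement entropy of $W$ in the state $\Phi$; see Appendix~\ref{app}. We write $\E$ for the average with weight $|\Phi|^2$, $\|X\|_\beta=(\E|X|^\beta)^{1/\beta}$, and $\nu_a$ for the counting measure of the rapidities of species $a$.

\subsection{The last two strings and the minor strings}\label{sec:species}
The {\it orbit} of $y$ consists of the $P$ points $yq^{2m}$. On a circle $|y|=e^u$ the height increases towards the negative axis. The orbit of a string is invariant under conjugation, so its highest points are either one negative number or the pair $-e^{u\pm i\pi/P}$. These cannot be interior points of a string, and a negative number cannot be an end because $l<P$. Therefore no string has a point in the sector
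\be
\Sigma=\{y:|\arg(-y)|<\pi/P\},
\ee
and exactly two species have points on its boundary. They are the last two strings of Refs.~\cite{Collura18,SCD}, which we label $a=1,2$. They start at $y_0=-e^{u\pm i\pi/P}$, and their lengths satisfy $Ql_1\equiv1\pmod P$ and $l_1+l_2=P$. Up to constants their momenta are $\pm k$, with
\be\label{k}
k=2\arg(1+e^{u+i\pi/P})-\pi/P,
\ee
and both have the velocity \eqref{vk}. We call all other species {\it minor}.

All roots lie on the rays $\arg\xi\in(\pi/P)\mathbb Z$. Let $y_m=y_0q^{-2m}$ be the points of species $a$, continued to all $m$ and to the strip $|\im u|<\pi/P$. As a function of $u$, $\Q(y_m/q)$ then has only real zeros, one for each string that contains the corresponding bond. In particular:
\begin{enumerate}
\item[(i)] For $a=1,2$, the zeros of $\Q(y_0/q)$ are $\nu_a$ and those of $\Q(y_0q)$ are $\nu_{3-a}$.
\item[(ii)] For minor $a$, let $y_n$ be the first point after $y_l$ that is strictly higher than $y_0$ at real $u$. Then $R_a=\Q(y_{n-1}/q)/\Q(y_0/q)$ has no zeros, and its poles are $\nu_a$.
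\end{enumerate}
To see (ii), take a string containing the bond $(y_0,y_1)$. Either it starts at $y_0$ and is of species $a$, or it has $y_0$ as an interior point and so also contains $(y_{n-1},y_n)$. Conversely, a string containing $(y_{n-1},y_n)$ starts at least as high as $y_n$, and so contains $(y_0,y_1)$.

Finally, define the scattering phase $\theta(s,s')=\theta_{ab}(u-u')$ by
\be\label{theta}
e^{2i\theta(s,s')}=-F(s,s')/F(s',s),\qquad\theta(s',s)=-\theta(s,s').
\ee
It is analytic in the same strip, and its derivative decays exponentially. For equal species $F$ has a simple pole at $u=u'$, so we can take $\theta_{aa}(0)=0$. By Eq.~\eqref{F}, the product of $F(s,s')$ over two strings $s$ of species 1 and 2 with equal rapidity is $q^{-Pl'}=\pm1$. We can thus choose $\theta_{2b}=-\theta_{1b}$. The last two species then enter the phases only through $\nu_1-\nu_2$.

\section{Statistics of the emitted strings}\label{sec:stat}
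\subsection{Transfer matrices acting on the initial state}
Let $A(y_0,y')$ be the highest-weight diagonal element of the monodromy matrix with auxiliary space of arbitrary spin. It can be pictured as a carrier that enters empty from the left, may pick up or deposit one up spin at each site, and leaves empty. With load $m$, passing a down spin or an up spin has weight
\be\label{weights}
w^\downarrow_m=\frac{q^m-y_0q^{-m}}{1-y_0},\qquad w^\uparrow_m=\frac{q^{-m}-y'q^m}{1-y_0}.
\ee
A pick-up $m\to m+1$ and the matching deposit have the joint weight
\be
\frac{(q^{m+1}-q^{-m-1})(y_0q^{-m}-y'q^m)}{(1-y_0)^2}.
\ee
The load never exceeds $P-1$. If $y'=y_{n-1}=y_0q^{-2(n-1)}$, it never exceeds $n-1$.

The standard eigenvalue relation for this operator \cite{KBI,Borodin} is
\be\label{eig}
\sum_{\mathbf x}(A\Psi)(\mathbf x)B_\xi(\mathbf x)=\frac{\Q(y'/q)}{\Q(y_0/q)}\,\psi .
\ee
This is an identity between rational functions, the left side being a finite sum of geometric series. For bound strings the series converge if $y_0$ is strictly higher than $y_m$ for every possible load $m\ge1$. We use Eq.~\eqref{eig} in two ways.

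First, if $y_0\in\Sigma$ then $y_0$ is the highest point of its orbit and $y'$ is arbitrary. The carrier only moves spins to the right, so only the history with no exchange contributes to $\braket{\Psi|A\Psi}$. This gives the exact identity
\be\label{exact}
\E\,\frac{\Q(y'/q)}{\Q(y_0/q)}=\left(\frac{1-y'}{1-y_0}\right)^N,\qquad y_0\in\Sigma .
\ee

Second, let $y'=y_{n-1}$ and suppose that $|1-y_m|\le(1-\kappa)|1-y_0|$ for $0<m<n$. Then
\be
|w^\downarrow_m|=|w^\uparrow_{n-1-m}|=\frac{|1-y_m|}{|1-y_0|}.
\ee
The exchange weights are bounded, because $|\arg y_0|\ge\pi/P$ when $n\ge2$. A history consists of fewer than $n$ pick-ups in $\Lambda$ and as many deposits to its right, and different histories give different configurations. Every site passed costs a factor $1-\kappa$ or less, except with load $0$ outside $\Lambda$ and with load $n-1$ inside. The length of the latter stretch is fixed by the others. Summing over the remaining lengths, we find
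\be\label{norm}
\|A\Psi\|^2\le C\kappa^{-2P}\qquad\text{uniformly in }N.
\ee

\subsection{Bound on the ratios of $\Q$}
Call $y_0,\dots,y_n$, with $n\le P$, an {\it arch} if both ends are strictly higher than all interior points. The ratio $R=\Q(y_{n-1}/q)/\Q(y_0/q)$ between its last and first bond is the eigenvalue of $A=A(y_0,y_{n-1})$. Since $\Q$ has real coefficients, $1/\bar R$ is the eigenvalue of $\tilde A=A(\bar y_n,\bar y_1)$. Eq.~\eqref{norm} applies to both, so $\E|R|^{\pm2}\le C\kappa^{-2P}$, with $\kappa$ the smaller of the two gaps.

Now let $y=e^{u+i\alpha}$, with $u,\alpha$ real and $d={\rm dist}(\alpha,(\pi/P)\mathbb Z)>0$. The heights in the orbit of $y$ are then distinct, with relative gaps at least $c\,d\,e^{-|u|}$. Any two bonds of the orbit are linked by a chain of arches. Indeed, a bond adjacent to a point other than the highest is linked to a bond adjacent to a higher point, through the arch that ends at the next higher point in that direction. The two bonds adjacent to the highest point are linked by the arch with $n=P$.

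Call {\it orbit ratio} a product of a bounded number of factors $\Q(yq^{2m})/\Q(yq^{2m'})$ with a common $y$. By the H\"older and Jensen inequalities, any orbit ratio $R$ satisfies
\be\label{rigid}
\E|R|^{\pm c}\le C\left(e^{|u|}/d\right)^{1/2},\qquad \big\|\log|R|\big\|_\beta\le C\left(\beta+|u|+|\log d|\right),
\ee
for a small enough $c$ and all $\beta\ge1$. The second bound follows from the first, and neither depends on $N$.

\subsection{Mean densities}
Let $\rho_a(u)\,\dd u=\E\,\nu_a(\dd u)$. Take $R(u)=\Q(y_0/q)$ for $a=1,2$, and $R=R_a$ for minor $a$. Set $R^*(u)=\overline{R(\bar u)}$. Then $R/R^*$ is an orbit ratio with neither zeros nor poles in the strip. The gradient of the harmonic function $\log|R/R^*|$ is bounded by the integral of its modulus over a disc. Eq.~\eqref{rigid} therefore gives $\E|\partial_u\log(R/R^*)|\le C(1+|u|)$ for real $u$.

On the real axis, $\im\partial_u\log R(u\pm i0)$ is the sum of $\frac1{2i}\partial_u\log(R/R^*)$ and of $\pm\pi\nu_a$, with a sign that depends on the side. Hence, from either side,
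\be\label{jump}
\pi\rho_a(u)=\big|\im\E\,\partial_u\log R(u\pm i0)\big|+O(1+|u|).
\ee
For $a=1,2$ we choose the side where $y_0\in\Sigma$. Differentiating \eqref{exact} at $y'=y_0$ gives $\E\,\partial_u\log R=N\partial_u\log(1-y_0)$. With Eq.~\eqref{k}, we obtain
\be\label{density}
\rho_a(u)=\frac{N}{2\pi}\frac{\dd k}{\dd u}+O(1+|u|),\qquad a=1,2 .
\ee

For minor $a$ we choose the side where $y_0$ is higher than $y_l$. Close to the axis $y_0,\dots,y_n$ is then an arch, and $\E\,\partial_u\log R_a=\braket{\tilde A\Psi|\partial_uA\Psi}$. This is a sum over common histories of the two carriers. The passing weights of $A$ have modulus at most $1$. Those of $\tilde A$ keep a finite gap up to the axis, because $y_n$ is strictly higher than $y_0,\dots,y_{n-1}$. The derivative contributes at most a factor proportional to the total length of the damped stretches, since the undamped weights $w^\downarrow_0=1$ and $w^\uparrow_{n-1}=q^{1-n}$ are constant. The sum is thus bounded uniformly in $N$, and
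\be\label{minor}
\rho_a(u)\le C\qquad\text{for minor $a$ and $u$ in a fixed compact set.}
\ee
As a check, Eqs.~\eqref{density} and \eqref{minor} give $m+\frac12\simeq PN/\big(2\pi\sqrt{\zeta_0^2t^2-x^2}\big)$ for the local magnetization $m$. This is the limit $t\gg\ell$ of the GHD profile of Ref.~\cite{SCD}.

\subsection{Number fluctuations}
Let $\nu$ be $\nu_1-\nu_2$ or a minor $\nu_a$. By Sec.~\ref{sec:species}, $\nu$ counts the zeros minus the poles of an orbit ratio $R$. For a test function $\varphi$ in the strip, therefore, $\int\varphi\,\dd\nu=\frac1{2\pi}\int\nabla^2\varphi\,\log|R|$.

Take an interval $I\subset[-U,U]$ with $U\ge1$. Choose $0\le\varphi\le1$ equal to $1$ on $I$, and vanishing on the real axis at distance greater than $\delta$ from $I$. By smoothing on the scale $\delta+|\im u|$ and cutting off at $|\im u|=\pi/2P$, we can arrange that $|\nabla^2\varphi|\le C+C(\delta+{\rm dist}(u,\partial I))^{-2}$. Then \eqref{rigid} gives
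\be
\Big\|\int\varphi\,\dd\nu\Big\|_\beta\le C(\beta+U+|\log\delta|)^2 .
\ee
For minor species, $0\le\nu(I)\le\int\varphi\,\dd\nu$. For $\nu_1-\nu_2$, the two quantities differ, by at most $N$, only if a rapidity lies within $\delta$ of $\partial I$. By \eqref{density} this has probability at most $C\delta(N+U)$. Choosing $\delta=(N+U)^{-\beta-1}$, we find in both cases
\be\label{count}
\|\nu(I)\|_\beta\le C(\beta UL)^2 .
\ee
Integration by parts extends this to $\|\int_Ig\,\dd\nu\|_\beta\le C(\beta L)^2$, for any interval or half-line $I$ and any $g$ with $|g|,|g'|\le e^{-|u|}$.

\section{Entanglement entropy}\label{sec:ent}
We now label velocities by $k$, as in Eq.~\eqref{vk}. The window $W$ has length $\eta$ and centre $k_0$. We enclose it in
\be
W'=(k_0-\sigma,k_0+\sigma),\qquad\sigma=L^{-40}.
\ee

\subsection{Fermionic fields in a velocity window}
The amplitude $\Phi$ is not smooth where two velocities cross. We therefore introduce
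\be
G(s,s')=F(s,s')e^{-i\theta(s,s')}=-G(s',s),
\ee
and define $\Phi'$ by replacing $F$ with $G$ in \eqref{Planch} for the pairs with both strings in $W'$. This changes only the phase of $\Phi$; we return to $\Phi$ in Sec.~\ref{sec:phases}. Extending $\Phi'$ antisymmetrically in the strings of $W'$ defines canonical fermions $\hat c_a(k)$, $k\in W'$.

Let $s$ be the string removed by $\hat c_a(k)$, and $r$ the configuration of the remaining ones. Up to a smooth Jacobian, equal to $1$ for $a=1,2$,
\be\label{field}
(\hat c_a(k)\Phi')(r)=\frac{\hat\psi(k,r)}{\G(k)\,e^{i\Theta(k)}},\qquad\hat\psi(k,r)=\frac{\psi(s,r)}{\N(s)\N_r}.
\ee
Here $\N_r$ is independent of $k$ and has the modulus of the denominator in \eqref{Planch} for $r$. The other two factors are
\be
\G=\prod_{s'\in r}G(s,s'),\qquad\Theta=\sum_{s'\text{ left of }W'}\theta(s,s')-\sum_{s'\text{ right of }W'}\theta(s,s').
\ee
The right side of \eqref{field} is meromorphic in a fixed disc around $k_0$, and its poles can only be real. On the real axis its modulus is $|\Phi|$, which is square integrable. It is therefore analytic for almost every $r$.

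The numerator is controlled by the identity
\be\label{holes}
\psi(s,r)=\sum_{\mathbf x\subset\Lambda,\ |\mathbf x|=l}B_s(-\mathbf x)\,B_r(\Lambda\setminus\mathbf x),
\ee
with all positions taken in increasing order. To obtain it, write $\psi$ as the matrix element of $N$ creation operators of the algebraic Bethe Ansatz between the empty and the full block. Insert a sum over spin configurations between the operators of $r$ and those of $s$, and flip all spins in the factor for $s$. Eqs.~\eqref{holes}, \eqref{bound} and the Plancherel formula for $N-l$ magnons give, for complex $k$ near $k_0$,
\be\label{growth}
\int\dd r\,|\hat\psi(k,r)|^2=\sum_{\mathbf x\subset\Lambda}\left|\frac{B_s(-\mathbf x)}{\N(s)}\right|^2\le CNe^{N|\im p|}.
\ee

\subsection{Confinement to a band}
Fix $a\in\{1,2\}$, so that $|\im p|=|\im k|$. We first bound the denominator in \eqref{field}.

By Eq.~\eqref{F}, $\G^2$ is an orbit ratio up to a sign. Evaluate it on the full configuration, and let $Z$ be the integral of $|\G|^{-c}$ over the fixed disc. By \eqref{rigid} we have $\E Z\le C$, so $Z\le CN^{10}$ except with probability $N^{-10}$. The function $|\G|^{-c}$ is subharmonic off the real axis, so in a smaller disc $|\G(k)|^{-c}\le CZ/|\im k|^2$. Removing one string of $W'$ multiplies $|\G|^{-1}$ by at most $C/|\im k|$, and leaves $\Theta$ unchanged.

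The derivative $\Theta'$ is a sum of linear statistics of $\nu_1-\nu_2$ on half-lines and of the minor species. Apply \eqref{count} with $\beta=10L$, together with Cauchy's formula and Markov's inequality. Except with probability $N^{-10}$, this gives $|\Theta'|\le CL^4$ for $|k-k_0|\le\sigma$, and hence $|\im\Theta|\le1$.

We conclude that
\be\label{regular}
\big|\G(k)e^{i\Theta(k)}\big|^{-1}\le N^{C}|\im k|^{-C}\qquad\text{for }|k-k_0|=\sigma,
\ee
outside a set of configurations $r$ that contributes at most $2N^{-9}$ to $\int_{W'}\|\hat c_a(k)\Phi'\|^2\dd k$.

Let $\chi(k)=[1-(k-k_0)^2/\sigma^2]^J$ on $W'$, and $\chi=0$ elsewhere. Here $J$ is an integer close to a large constant times $L$, and we set $D=4J/\sigma$. Consider the Fourier transform of $\chi(k)(\hat c_a(k)\Phi')(r)$ at a frequency $|\tau|\ge N/2+D$. We deform the segment $W'$ to the half circle on which the Fourier factor is $e^{-|\tau||\im k|}$. There $|\chi|=(2|\im k|/\sigma)^J$, which absorbs the singularity in \eqref{regular}. Using \eqref{growth} and maximizing over $|\im k|$, the $L^2$ norm of the transform over the configurations obeying \eqref{regular} is at most
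\be
N^C\left(\frac{D}{2(|\tau|-N/2)}\right)^{J-C}.
\ee
The constant $C$ does not depend on $J$. For $J/L$ large enough, the integral of the square over $\tau$ is below $N^{-9}$.

Let $\Gamma$ be the one-body density matrix of species $a$ in $W'$, extended to $L^2(\mathbb R)$ by adding empty modes. Let $\Pi$ and $\Pi_+$ project on $|\tau|\le N/2$ and $|\tau|\le N/2+D$. We have shown that
\be\label{band}
\tr\big[(1-\Pi_+)\chi\Gamma\chi\big]\le CN^{-9}.
\ee

\subsection{Emergence of two Fermi seas}\label{sec:seas}
In this step we allow any $\eta\le\sigma L^{-23}$. We estimate the weight of the particles outside the band and of the holes inside it,
\be
\varepsilon=\|\Gamma^{1/2}(1-\Pi)1_W\|_\HS^2+\|(1-\Gamma)^{1/2}\Pi1_W\|_\HS^2 ,
\ee
where HS denotes the Hilbert--Schmidt norm and $0\le\Gamma\le1$ by the Pauli principle.

Set $T=\chi\Pi_+\chi^{-1}1_W$. We have $\chi\ge\frac12$ on $W$ and $|\chi'|\le CD$. The kernel of $\Pi_+$ is bounded by $C\min(N,|k-k'|^{-1})$. It follows that
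\be
\|T-\Pi1_W\|_\HS^2\le C\eta D,\qquad\|T\|_\HS^2=\frac{N\eta}{2\pi}+O(\eta DL).
\ee
Since $1_W-T=\chi(1-\Pi_+)\chi^{-1}1_W$, Eq.~\eqref{band} gives $\|\Gamma^{1/2}(1_W-T)\|^2_\HS\le CN^{-9}$. Combining this with the mean density \eqref{density},
\be
\|\Gamma^{1/2}T\|_\HS^2=\tr(1_W\Gamma)+O(N^{-4})=\frac{N\eta}{2\pi}+O(\eta+N^{-4}).
\ee
The terms of order $N$ cancel in $\|(1-\Gamma)^{1/2}T\|_\HS^2=\|T\|_\HS^2-\|\Gamma^{1/2}T\|_\HS^2$. Therefore
\be\label{eps}
\varepsilon\le C\eta DL+CN^{-4}\le L^{-20}.
\ee

This bound fixes the many-body state. Let $\phi_i$ and $\mu_i$ be the eigenfunctions and eigenvalues of $1_W\Pi1_W$ on $L^2(W)$. By Ref.~\cite{KRD}, at most $CL\log(1/\delta)$ of the $\mu_i$ lie in $(\delta,1-\delta)$, for any $\delta<\frac12$. Take $\delta=L^{-10}$, and call these indices {\it active}. There are fewer than $L^2$ of them, and the sum of $\min(\mu_i,1-\mu_i)$ over all other indices is at most $CL\delta\log(1/\delta)$.

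We define an orthonormal family of modes, with a reference occupation for each. For active $i$, take $\Pi\phi_i/\sqrt{\mu_i}$ to be full and $(1-\Pi)\phi_i/\sqrt{1-\mu_i}$ to be empty. For the other $i$, take $\phi_i$ to be full if $\mu_i>\frac12$ and empty otherwise. We do this for both species, and we add all modes of the minor species in $W$ as empty. These modes span a space that contains $L^2(W)$ for every species. By \eqref{eps} and \eqref{minor}, the mean number of modes with the wrong occupation is at most
\be
C\left(\varepsilon/\delta+L\delta\log(1/\delta)+\eta\right)\le L^{-8}.
\ee
The state of these modes is thus within $CL^{-4}$, in trace norm, of the pure reference state. The same holds for two ideal Fermi seas with kernel $\Pi$. Let $\hat\rho_{\rm F}$ be the restriction of the ideal seas to $W$, and let $\hat\rho_{\rm ev}$ be the part of the reduced state of $\Phi'$ on $W$ that is even in the number of strings. Then
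\be\label{trace}
\|\hat\rho_{\rm ev}-\hat\rho_{\rm F}\|_1\le CL^{-4}.
\ee

To compare entropies, we split the modes of $W$ into the active $\phi_i$ and the rest. For the active ones, Fannes' inequality gives a difference $O(L^{-2})$. The entropy of the rest is at most the sum of the binary entropies of the occupations, in any basis. Their total deviation from the reference is at most $L^{-8}$. There are $O(N)$ nearly full modes, and among the nearly empty ones the occupations beyond the first $N^2$ eigenmodes are exponentially small (Appendix~\ref{app}). So the rest has entropy $O(L^{-7})$ in both states. By subadditivity and the Araki--Lieb inequality,
\be\label{Sev}
S(\hat\rho_{\rm ev})=2S_{\rm F}(N\eta)+o(1).
\ee

\subsection{Fermion parity and scattering phases}\label{sec:phases}
From now on $\eta\le\sigma L^{-24}=L^{-64}$. Two steps separate \eqref{Sev} from \eqref{main0}.

The first concerns parity. The number of strings is not fixed, so the reduced state $\hat\rho'_W$ of $\Phi'$ may have an odd part, which the fermions describe only up to a Jordan--Wigner string. Apply \eqref{trace} to the concentric window $W''$ of length $\sigma L^{-23}$. Let $g$ equal $1$ on the central fraction $1/L$ of $W''$, vanish outside $W''$, and be linear in $\log|k-k_0|$ in between.

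In a Fermi sea the variance of $X=\sum_jg(k_j)$ is at most $C\int|\tau||\hat g(\tau)|^2\dd\tau\le C/\log L$. By \eqref{trace}, the operator $e^{i\pi X}$ then leaves $\Phi'$ unchanged up to a phase and an error $o(1)$. It is the product of the parity of $W$ and of a unitary outside $W$. So $\hat\rho'_W$ is within $o(1)$ of its conjugate by the parity, and the average of the two is $\hat\rho_{\rm ev}$. For any two states \cite{BH},
\be
0\le S\Big(\frac{\hat\rho_1+\hat\rho_2}2\Big)-\frac{S(\hat\rho_1)+S(\hat\rho_2)}2\le\frac{\log2}2\|\hat\rho_1-\hat\rho_2\|_1 .
\ee
Hence $S(\hat\rho'_W)=S(\hat\rho_{\rm ev})+o(1)$.

The second step restores the scattering phases. Up to unitaries that act only inside or only outside $W$, we have $\Phi=\hat U\Phi'$, with
\be
\hat U=\exp\Big(i\sum_{s\in W}\ \sum_{s'\in W'\setminus W}\pm\theta(s,s')\Big)
\ee
and the sign given by the side on which $s'$ lies. We need a bound on the entangling power of $\hat U$ that does not involve dimensions.

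Let $X$ and $Y$ be observables of the two parts of a pure state. We implement $e^{iXY}$ with an auxiliary oscillator, as in geometric-phase gates \cite{SM}. With $[\hat q,\hat p]=i$,
\be
e^{iXY}=e^{i\lambda X\hat q}\,e^{-iY\hat p/\lambda}\,e^{-i\lambda X\hat q}\,e^{iY\hat p/\lambda}.
\ee
The oscillator starts and ends in its ground state, and it is passed three times between the two parts. For the best $\lambda$, its mean occupation never exceeds $\bar n=\|X\|_2\|Y\|_2$. Each passage changes the entanglement by at most the entropy of the oscillator, which is at most $(\bar n+1)\log(\bar n+1)-\bar n\log\bar n\le2\sqrt{\bar n}$. Therefore
\be\label{gate}
|\Delta S|\le6\left(\|X\|_2\|Y\|_2\right)^{1/2}.
\ee

Now expand $\theta$ in both rapidities around the values $u_0$ that correspond to $k_0$. This writes $\hat U$ as a product of commuting factors $\exp(ic_{jj'}X_jY_{j'})$, with $|c_{jj'}|\le C^{j+j'+1}$. Here $X_j=\int_W(u-u_0)^j\dd\nu$, $Y_{j'}$ is the analogous integral over one side of $W'\setminus W$, and each $\nu$ is $\nu_1-\nu_2$ or a minor $\nu_a$. By \eqref{count}, the norms of $X_j$ and $Y_j$ are at most $CL^2(C\sigma)^j$.

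A minor string is present in $W'$ with probability at most $C\sigma$. By H\"older's inequality, its terms gain a further factor $\sigma^{1/8}$. The only term with no power of $\sigma$ would be $j=j'=0$ for the last two species, and it vanishes because $\theta_{11}(0)=0$. Summing \eqref{gate}, we find
\be
|\Delta S|\le C(\sigma^{1/8}L^4)^{1/2}=CL^{-1/2}.
\ee
The passage to the infinite product follows from the lower semicontinuity of the entropy, applied to $\hat U$ and to $\hat U^{-1}$. Together with \eqref{Sev}, this completes the derivation of Eq.~\eqref{main0}.

\subsection{Half-system entanglement and magnetization statistics}
Take two adjacent intervals that meet at $x+vt$, each corresponding to a window of length $\eta=\frac12L^{-64}$. The state of the chain is pure, so $2S_1(x+vt,t)$ is the mutual information between the two halves. This is at least the mutual information between the two intervals. Applying \eqref{main0} to each of them and to their union gives
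\be
\liminf_{t\to\infty}S_1(x+vt,t)\ge2S_{\rm F}(N\eta)-S_{\rm F}(2N\eta)+o(1)=\frac13\log\frac{N\eta}2+\Upsilon_1+o(1),
\ee
which implies Eq.~\eqref{lower}.

Phases do not affect the numbers of strings. By \eqref{trace}, the late-time number of up spins in $[v_1t,v_2t]$ is therefore distributed, up to $o(1)$ in total variation, as $l_1n_1+l_2n_2$. Here $n_1$ and $n_2$ are independent particle numbers of the sine process, each of mean $N\eta/2\pi$. For $N\eta\to\infty$ this law is asymptotically Gaussian \cite{CL}, with variance
\be\label{var}
\frac{l_1^2+l_2^2}{\pi^2}\log(N\eta).
\ee
Two independent copies of the single-wall Luttinger liquid of Ref.~\cite{Collura20} would give $P^2/2$ in place of $l_1^2+l_2^2$. The two coefficients agree only at $\Delta=0$. Unlike the single-wall value, \eqref{var} depends on $Q$ as well as on $P$.

\section{Summary and conclusions}\label{sec:concl}
We determined the local structure of the late-time state of a double domain wall in the XXZ chain, for all rational $\gamma/\pi$. In a narrow velocity window the last two strings form independent Fermi seas, and the other species drop out. This gives the interval entropy \eqref{main} with its additive constant, the half-system bound \eqref{lower}, and the magnetization statistics \eqref{var}.

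The numerical test of Ref.~\cite{SCD} compares the entropies of two block sizes. For the intervals considered here, at a common $\eta$, Eq.~\eqref{main} shows that the difference is $\frac13\log(\ell/\ell')+o(1)$ per entangling point.

We have not proved the upper bound in the conjecture \eqref{conj}, nor determined $c(\gamma)$. What is missing can be stated precisely. By purity,
\be
S_1(v_1t,t)+S_1(v_2t,t)=S(v_1,v_2)+I_{\rm out}(t)+o(1),\qquad t\to\infty,
\ee
where $I_{\rm out}$ is the mutual information between the two half-lines outside the interval. Take $\eta=L^{-64}$. In view of \eqref{main} and \eqref{lower}, the conjecture holds at leading order at both cuts if and only if $I_{\rm out}=o(\log\ell)$. Establishing this requires control of the strings at all velocities, including those near the two edges of the lightcone. It would also be interesting to reach times $t\sim\ell$, where a position no longer corresponds to a single velocity.

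\appendix
\section{Some details on the long-time limit and on the high modes}\label{app}
{\it Long-time limit}. Here $N$ is fixed and the constants may depend on it. For each of the finitely many string contents, $\Phi$ is a square-integrable semialgebraic function of the variables $e^{ip_j}$. Consider the set where $\Phi$ or the normalized Bethe function is singular, a momentum is at the end of its range, two velocities coincide, or a velocity equals $v_1$ or $v_2$. Remove a $\delta$-neighbourhood of this set with a smooth cutoff. By the \L ojasiewicz inequality, this changes $\Phi$ by $O(\delta^c)$ in norm and leaves an amplitude whose derivatives are bounded by powers of $1/\delta$.

Take $\delta$ to be a small negative power of $t$, and integrate by parts in the inverse of \eqref{Planch}. Up to $O(t^{-c})$ in norm, $e^{-i\hat Ht}\Psi$ is then a superposition of well-separated, freely moving strings, ordered by velocity and with amplitude $\Phi$. Those in the interval are exactly those in $W$, and this is unaffected by bounded shifts of its ends.

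The free evolution factorizes between $W$ and its complement. So the spectrum of the reduced state of the interval differs from that of $W$ by $O(t^{-c})$ in $\ell^1$ norm. The former has rank at most $(Ct)^N$, and the latter has finite entropy by Sec.~\ref{sec:ent}. Fannes' inequality then shows that the entropies converge, since $t^{-c}\log t\to0$.

{\it High modes}. For any species, consider \eqref{field} on a circle of fixed radius around $k_0$. The denominator is a product of fewer than $N$ two-string factors. Each is bounded below, apart from a possible zero on the real axis, and a logarithmic singularity has a bounded average over the circle. The average of $\log^+|\G e^{i\Theta}|^{-1}$ is therefore at most $CN$, for every $r$.

The logarithm of the modulus of \eqref{field} is subharmonic. With Jensen's inequality and \eqref{growth}, this gives $\|\hat c_a(k)\Phi'\|\le e^{CN}$ in a smaller fixed disc. Truncating the Taylor series in $k-k_0$ after $j$ terms makes an error of at most $e^{CN-cj}$ on $W$. Hence the $j$-th eigenvalue of the one-body density matrix on $W$ is at most $e^{CN-cj}$. By the min-max principle, the same holds for its restriction to any subspace. The modes with $j>N^2$ thus carry exponentially small entropy. For the ideal seas the same conclusion follows from Ref.~\cite{KRD}.

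\begin{thebibliography}{99}
\bibitem{Antal} T. Antal, Z. R\'acz, A. R\'akos and G. M. Sch\"utz, Phys. Rev. E {\bf 59}, 4912 (1999).
\bibitem{Dubail} J. Dubail, J.-M. St\'ephan, J. Viti and P. Calabrese, SciPost Phys. {\bf 2}, 002 (2017).
\bibitem{Bertini} B. Bertini, M. Collura, J. De Nardis and M. Fagotti, Phys. Rev. Lett. {\bf 117}, 207201 (2016).
\bibitem{CDY} O. A. Castro-Alvaredo, B. Doyon and T. Yoshimura, Phys. Rev. X {\bf 6}, 041065 (2016).
\bibitem{Collura18} M. Collura, A. De Luca and J. Viti, Phys. Rev. B {\bf 97}, 081111 (2018).
\bibitem{Collura20} M. Collura, A. De Luca, P. Calabrese and J. Dubail, Phys. Rev. B {\bf 102}, 180409 (2020).
\bibitem{ScopaKarevski} S. Scopa and D. Karevski, arXiv:2303.10054.
\bibitem{Stephan17} J.-M. St\'ephan, J. Stat. Mech. (2017) 103108.
\bibitem{Stephan22} J.-M. St\'ephan, J. Phys. A {\bf 55}, 204003 (2022).
\bibitem{STW} A. Saenz, C. A. Tracy and H. Widom, {\it Domain walls in the Heisenberg-Ising spin-1/2 chain}, in {\it Toeplitz Operators and Random Matrices}, Birkh\"auser (2022).
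\bibitem{Krajnik} \v Z. Krajnik, {\it Edge fluctuations in quantum spin chains}, arXiv:2612.05902.
\bibitem{SCD} S. Scopa, P. Calabrese and J. Dubail, SciPost Phys. {\bf 12}, 207 (2022), arXiv:2109.05249.
\bibitem{Eisler} V. Eisler, J. Phys. A {\bf 54}, 424002 (2021).
\bibitem{Ruggiero} P. Ruggiero, P. Calabrese, B. Doyon and J. Dubail, Phys. Rev. Lett. {\bf 124}, 140603 (2020).
\bibitem{Ilievski} E. Ilievski, E. Quinn, J. De Nardis and M. Brockmann, J. Stat. Mech. (2016) 063101.
\bibitem{DeLuca} A. De Luca, M. Collura and J. De Nardis, Phys. Rev. B {\bf 96}, 020403 (2017).
\bibitem{Prosen} T. Prosen and E. Ilievski, Phys. Rev. Lett. {\bf 111}, 057203 (2013).
\bibitem{JK} B.-Q. Jin and V. E. Korepin, J. Stat. Phys. {\bf 116}, 79 (2004).
\bibitem{CMV} P. Calabrese, M. Mintchev and E. Vicari, Phys. Rev. Lett. {\bf 107}, 020601 (2011).
\bibitem{SI} R. S\"usstrunk and D. A. Ivanov, EPL {\bf 100}, 60009 (2012).
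\bibitem{BG} D. Babbitt and E. Gutkin, Lett. Math. Phys. {\bf 20}, 91 (1990).
\bibitem{Gutkin} E. Gutkin, {\it Heisenberg-Ising spin chain: Plancherel decomposition and Chebyshev polynomials}, in {\it Calogero-Moser-Sutherland Models}, Springer (2000).
\bibitem{Borodin} A. Borodin, Adv. Math. {\bf 306}, 973 (2017), arXiv:1410.0976, Secs.~4--6.
\bibitem{BT} D. Babbitt and L. Thomas, Commun. Math. Phys. {\bf 54}, 255 (1977).
\bibitem{BCPS} A. Borodin, I. Corwin, L. Petrov and T. Sasamoto, Commun. Math. Phys. {\bf 339}, 1167 (2015).
\bibitem{KBI} V. E. Korepin, N. M. Bogoliubov and A. G. Izergin, {\it Quantum Inverse Scattering Method and Correlation Functions}, Cambridge University Press (1993).
\bibitem{KRD} S. Karnik, J. Romberg and M. A. Davenport, Appl. Comput. Harmon. Anal. {\bf 55}, 97 (2021), arXiv:2006.00427.
\bibitem{BH} J. Bri\"et and P. Harremo\"es, Phys. Rev. A {\bf 79}, 052311 (2009).
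\bibitem{SM} A. S\o rensen and K. M\o lmer, Phys. Rev. A {\bf 62}, 022311 (2000).
\bibitem{CL} O. Costin and J. L. Lebowitz, Phys. Rev. Lett. {\bf 75}, 69 (1995).
\end{thebibliography}
\end{document}
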